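\documentclass{amsart}

\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\ck}{\mathcal{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Power sums with restricted parts]
{Schur positivity of power sums with restricted parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 05E05, 20C30. Secondary: 05E10, 17B01}


\begin{abstract}
We determine all sets $T$ of positive integers for which the plethystic
logarithm of $\prod_{d\in T}(1-p_d)^{-1}$ is Schur positive. A nonempty
set has this property exactly when it contains $1$ and half of each of
its even elements. This decides, for every $k$, Stanley's conjecture on
the product over $d\equiv1 \pmod k$: it is true for $k=1$ and for all
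even $k$, and false for all other $k$. The positivity also extends to
wreath products.
\end{abstract}

\maketitle

\section{Introduction}

S. Sundaram \cite{Su1,Su2} studied, for a set $T$ of positive integers,
the series
$$P_T:=\prod_{d\in T}(1-p_d)^{-1}$$
in the power sum symmetric functions. The coefficient of a Schur function
$s_\lambda$ in $P_T$ is the sum of the irreducible character
$\chi^\lambda$ over the conjugacy classes whose cycle lengths all lie in
$T$. When $T$ is the set of all positive integers, this is a row sum of
the character table, and it is nonnegative by a theorem of L. Solomon
\cite{So}. Sundaram wrote $P_T$ as a plethystic exponential $H[F^T]$,
where $F^T$ is built from the characters of the free Lie algebra, so that
$P_T$ is Schur positive whenever $F^T$ is. She proved positivity of $F^T$
for several families of sets, and conjectured it for others, among them
the intervals $\{1,\dots,k\}$ and, for odd $k$, the sets $\{1,k\}$ and
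$\{1,k,k^2,\dots\}$. The conjecture for intervals was recently proved by
K. Hou \cite{Ho}.

In 2015 R. Stanley conjectured that $P_T$ is Schur positive when $T$ is
the set of positive integers congruent to $1$ modulo $k$
\cite[Conj.~5]{Su2}. The cases $k=1$ and $k=2$ are due to Solomon and to
Sundaram. Hou \cite[\S8]{Ho} observed that the conjecture fails for $k=3$
in degree $12$.

In this paper we settle the positivity of $F^T$ for every $T$, and
Stanley's conjecture for every $k$. We show that as soon as $1\in T$, the
sign characters are the only ones that can occur in $F^T$ with negative
multiplicity. This holds in every degree. It follows that, for nonempty
$T$, the series $F^T$ is Schur positive if and only if $T$ contains $1$
and half of each of its even elements (Theorem~\ref{thm:main}). All the
families just mentioned are of this kind.

In particular, $P_T$ contains every Schur function when $T$ is any set of
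odd integers containing $1$. This proves Stanley's conjecture for all
even $k$. For odd $k\ge3$ the conjecture fails in degree $3k+3$, and for
odd $k\ge5$ it fails in infinitely many degrees
(Theorem~\ref{thm:stanley}).

Lastly, we show that the analogous series for the wreath products
$G\wr S_n$ splits into copies of $P_T$, so that positivity carries over
to these groups. We do not determine all $T$ for which $P_T$ itself is
Schur positive; for that question our condition is only shown to be
sufficient.

\subsection{Conventions and notation}

Our notation for symmetric functions is that of \cite{Ma}, except that
plethysm is written with square brackets. We put $H=\sum_{n\ge0}h_n$, so
that $H[F+F']=H[F]H[F']$. A series is \emph{Schur positive} if its
coefficients in the Schur basis are nonnegative integers. Products and
plethysms of Schur positive series are Schur positive.

The conjugate of a partition $\lambda$ is $\lambda'$. For
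$\lambda\vdash n$ and $d\mid n$, we write $\chi^\lambda_d$ for the value
of $\chi^\lambda$ on a permutation with $n/d$ cycles of length $d$, and
$D=\chi^\lambda_1$ for the degree. The M\"obius function is $\mu$, and
the indicator function of $T$ is $t$.

\section{The plethystic logarithm}

\subsection{The series $F^T$}

Let
$$\Lie_n=\frac1n\sum_{d\mid n}\mu(d)\,p_d^{n/d}$$
be the character of the degree-$n$ part of the free Lie algebra, and let
$\Lie=\sum_{n\ge1}\Lie_n$. The Poincar\'e-Birkhoff-Witt theorem gives
$H[\Lie]=(1-p_1)^{-1}$. Composing with $p_m$ and multiplying over
$m\in T$, we obtain Sundaram's formula
\begin{equation}\label{eq:exp}
P_T=H[F^T],\qquad F^T:=\sum_{m\in T}\Lie[p_m].
\end{equation}
The degree-$n$ part of $F^T$ is
$$f_n^T=\frac1n\sum_{d\mid n}\psi(d)\,p_d^{n/d},\qquad
\psi(d):=\sum_{m\mid d}\mu(d/m)\,m\,t(m).$$
Thus, for $\lambda\vdash n$, the coefficient of $s_\lambda$ in $F^T$ is
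\begin{equation}\label{eq:a}
a(\lambda)=\frac1n\sum_{d\mid n}\psi(d)\,\chi^\lambda_d .
\end{equation}
It is an integer, because plethysm with $p_m$ preserves the symmetric
functions with integer coefficients. By M\"obius inversion,
\begin{equation}\label{eq:inv}
\sum_{d\mid n}\psi(d)=n\,t(n).
\end{equation}

Until Theorem~\ref{thm:main} we assume that $1\in T$, so that
$\psi(1)=1$.

\begin{lm}\label{lm:psi}
If $d$ is prime, then $|\psi(d)|\le d-1$. For every $d$ we have
$|\psi(d)|\le d\,W(d)$, where
$$W(d):=\sum_{\substack{j\mid d\\ \mu(j)=1}}\frac1j
=\frac12\prod_{q\mid d}\Bigl(1+\frac1q\Bigr)
+\frac12\prod_{q\mid d}\Bigl(1-\frac1q\Bigr),$$
and $q$ runs over primes. Moreover, $W(d)\le d^{1/8}$ for all $d$, and
$W(d)\le 7/6$ for $d<30$.
\end{lm}

\begin{proof}
For prime $d$ we have $\psi(d)=d\,t(d)-1$. In general, the positive terms
of $\psi(d)$ add up to at most $dW(d)$. The absolute values of the
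negative terms add up to at most $dW(d)-\varphi(d)$, where $\varphi$ is
Euler's function.

If $d$ has at most one prime divisor, then $W(d)=1$. If it has exactly
two, $q$ and $q'$, then $W(d)=1+1/(qq')\le7/6<6^{1/8}$. This covers all
$d<30$. Each further prime divisor $q\ge5$ multiplies $W$ by at most
$1+1/q\le q^{1/8}$.
\end{proof}

\subsection{Shapes close to a row or a column}

For the characters of smallest degree we can evaluate (\ref{eq:a})
directly.

\begin{prop}\label{prop:small}
We have
\begin{equation}\label{eq:sign}
a(1^n)=\begin{cases} t(n)&\text{if $n$ is odd,}\\
t(n/2)-t(n)&\text{if $n$ is even.}\end{cases}
\end{equation}
If $\lambda\vdash n$ is different from $(1^n)$, and
$\max(\lambda_1,\lambda_1')\ge n-2$, then $a(\lambda)\ge0$.
\end{prop}

\begin{proof}
Equation (\ref{eq:inv}) gives $a(n)=t(n)$. The sign character takes the
values $(-1)^{n-n/d}$. These are all $1$ when $n$ is odd. When $n$ is
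even, the value is $1$ if $d$ divides $n/2$ and $-1$ otherwise. Applying
(\ref{eq:inv}) to $n/2$ and to $n$ gives (\ref{eq:sign}). In particular,
$|a(1^n)|\le1$.

For $\lambda=(n-1,1)$ we have $D=n-1$ and $\chi^\lambda_d=-1$ for $d>1$.
Since conjugating $\lambda$ multiplies $\chi^\lambda$ by the sign
character, we get
$$a(n-1,1)=1-t(n)\ge0,\qquad a(2,1^{n-2})=1-a(1^n)\ge0.$$

On a permutation with $m_1$ fixed points and $m_2$ cycles of length two,
$$\chi^{(n-2,2)}=\frac{m_1(m_1-3)}2+m_2,\qquad
\chi^{(n-2,1,1)}=1+\frac{m_1(m_1-3)}2-m_2.$$
Put $\epsilon=0$ for odd $n$ and $\epsilon=1/2$ for even $n$, and recall
that $\psi(2)=\pm1$. For $n\ge4$, the coefficients of $(n-2,2)$ and of
its conjugate are at least $(n-3)/2-\epsilon\ge0$.

The shape $(n-2,1,1)$ and its conjugate are new only for $n\ge5$. Their
coefficients are at least
$$t(n)+\frac{n-3}2-\epsilon\qquad\text{and}\qquad
a(1^n)+\frac{n-3}2-\epsilon,$$
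respectively. Both are nonnegative, since $(n-3)/2-\epsilon\ge1$ for
$n\ge5$.
\end{proof}

\section{Character estimates and positivity}

For the remaining shapes we compare the term $d=1$ of (\ref{eq:a}) with
all the others. This use of the Fomin-Lulov inequality goes back to
J. Swanson \cite{Sw}, who treated the characters induced from the cyclic
group of an $n$-cycle. There the weights are Ramanujan sums. Here we know
only the bounds of Lemma~\ref{lm:psi}, and in low degrees we also use the
integrality of $a(\lambda)$.

\subsection{Bounds for characters}

We need three known results. Let $\lambda\vdash n=d\ell$.

First, $\chi^\lambda_d$ vanishes unless $\lambda$ has empty $d$-core. In
that case $|\chi^\lambda_d|$ is the number of standard fillings of the
$d$-quotient of $\lambda$ with $1,\dots,\ell$ \cite[\S2.7]{JK}. Hence
\begin{equation}\label{eq:fact}
|\chi^\lambda_d|\le \ell!,
\end{equation}
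and $\chi^\lambda_n=0$ unless $\lambda$ is a hook.

Second, S. Fomin and N. Lulov \cite{FL} proved that
\begin{equation}\label{eq:FL}
|\chi^\lambda_d|\le \frac{\ell!\,d^{\ell}}{(n!)^{1/d}}\,D^{1/d}.
\end{equation}

Third, R. Rasala's determination of the smallest degrees \cite{Ra} gives
\begin{align}
D&\ge \tfrac12 n(n-3)&&\text{if $n\ge9$ and
$\lambda_1,\lambda_1'\le n-2$,}\label{eq:R2}\\
D&\ge \tfrac16 n(n-1)(n-5)&&\text{if $n\ge15$ and
$\lambda_1,\lambda_1'\le n-3$.}\label{eq:R3}
\end{align}

We will use (\ref{eq:FL}) in the following form.

\begin{lm}\label{lm:FL}
Whenever the subscript divides $n$, we have
$$|\chi_2^\lambda|\le(2n)^{1/4}D^{1/2},\qquad
|\chi_3^\lambda|\le(3nD/2)^{1/3},\qquad
|\chi_d^\lambda|\le e\sqrt{n/d}\;D^{1/4}\quad(d\ge4).$$
\end{lm}

\begin{proof}
The $d$th power of the constant in (\ref{eq:FL}) is
$C_\ell=(\ell!)^dd^{d\ell}/(d\ell)!$. For $\ell\ge2$,
$$\Bigl(\frac{C_\ell}{C_{\ell-1}}\Bigr)^2
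=\prod_{j=1}^{d-1}\frac{(d\ell)^2}{(d\ell-j)(d\ell-d+j)}
\le\Bigl(\frac{\ell}{\ell-1}\Bigr)^{d-1},$$
since each denominator equals $d\ell(d\ell-d)+j(d-j)$. Therefore
$C_\ell\le(d^d/d!)\,\ell^{(d-1)/2}$. The first two bounds are the cases
$d=2$ and $d=3$. The last follows from $d^d/d!\le e^d$ and $D\ge1$.
\end{proof}

\subsection{The remaining shapes}

\begin{prop}\label{prop:large}
If $\lambda\vdash n$ and $\lambda_1,\lambda_1'\le n-3$, then
$a(\lambda)\ge0$. If in addition $n\ge16$, then $a(\lambda)>0$.
\end{prop}

\begin{proof}
Put
$$E=\sum_{d\mid n,\ d>1}|\psi(d)\chi^\lambda_d|,$$
so that $n\,a(\lambda)\ge D-E$. We will show that $E<D$ for $n\ge16$, and
that $E<D+n$ for $n\le15$. The latter is enough, as $a(\lambda)$ is an
integer.

Suppose first that $n\ge16$, and let $W$ be the maximum of $W(d)$ over
the divisors of $n$. By (\ref{eq:fact}), the divisors among $n$, $n/2$
and $n/3$ contribute at most $Wn(1+1+2)$ to $E$. Let $R$ be the sum of
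$\sqrt d$ over the divisors with $4\le d\le n/4$. Lemmas~\ref{lm:psi} and
\ref{lm:FL} give
\begin{equation}\label{eq:ratio}
\frac ED\le \frac{(2n)^{1/4}}{D^{1/2}}+\frac{2(3n/2)^{1/3}}{D^{2/3}}
+\frac{4Wn}{D}+\frac{eWR\sqrt n}{D^{3/4}} .
\end{equation}
To bound $R$, pair $d$ with $n/d$. A divisor with $4\le d\le\sqrt n$ and
its partner together contribute at most $2+\sqrt n/2$.

If $16\le n\le29$, there is at most one such pair, so $R\le\sqrt n$. We
also have $W\le7/6$, and $D\ge n^3/10$ by (\ref{eq:R3}). Thus
$$E/D\le 21.6\,n^{-5/4}+10.7\,n^{-5/3}+46.7\,n^{-2}.$$
The right side is decreasing, and it is less than $0.97$ at $n=16$.

If $n\ge30$, there are at most $\sqrt n-3$ pairs. Using
$(\sqrt n-24)^2\ge0$, we get
$$R\le\frac{n+\sqrt n-12}2\le\frac{49n}{96}.$$
Here $W\le n^{1/8}$, and $D\ge n^3/8$ by (\ref{eq:R3}). Now
(\ref{eq:ratio}) gives
$$E/D\le 3.4\,n^{-5/4}+9.2\,n^{-5/3}+32\,n^{-15/8}+6.7\,n^{-5/8}.$$
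The right side is again decreasing, and it is less than $0.94$ at $n=30$.

It remains to treat $n\le15$. The hypothesis on $\lambda$ forces $n\ge6$.
If $n$ is prime, then $E\le n-1$. For composite $n$ we bound $\psi(d)$ by
Lemma~\ref{lm:psi}, with the exact value of $W(d)$. We bound
$\chi_d^\lambda$ by (\ref{eq:fact}) when $n/d\le3$, and by
Lemma~\ref{lm:FL} otherwise.

For $n=6$, the shape is $(3,3)$, $(3,2,1)$ or $(2,2,2)$. None is a hook,
and $D\ge5$, so $E\le6+4<D+6$.

For $n=8$ we have $E\le2\sqrt D+8+8|\chi_8^\lambda|$. If $\lambda$ is a
hook, then $D=35$ and $E<28$. Otherwise $\chi^\lambda_8=0$, and $E<D+8$
because a nonlinear character of $S_8$ has degree at least $7$.

The other cases appear in the following table, where $D_0$ is a lower
bound for $D$.
$$\begin{array}{c|l|c|c|c}
n&\text{bound for }E&D_0&\text{value at }D_0&D_0+n\\ \hline
9&12+9&27&21&36\\
10&20^{1/4}D^{1/2}+8+11&35&<32&45\\
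12&24^{1/4}D^{1/2}+2(18D)^{1/3}+24+14+14&88&<97&100\\
14&28^{1/4}D^{1/2}+12+15&77&<48&91\\
15&2(45D/2)^{1/3}+24+16&90&<66&105
\end{array}$$
The value of $D_0$ comes from (\ref{eq:R2}), except when $n=12$. In that
case a rectangular $\lambda$ has degree $132$ or $462$. Any other
$\lambda$ has at least two removable boxes, and removing either leaves a
shape of degree at least $44$, by (\ref{eq:R2}) for $S_{11}$. The
branching rule then gives $D\ge88$.

The quotients of $1$, $D^{1/3}$ and $D^{1/2}$ by $D+n$ all decrease for
$D\ge n$. So the last two columns show that $E<D+n$ for every $D\ge D_0$.
\end{proof}

\subsection{The classification}

We say that $T$ is \emph{closed under halving} if $2m\in T$ implies
$m\in T$.

\begin{thm}\label{thm:main}
Let $T$ be a nonempty set of positive integers.
\begin{enumerate}
\item If $1\in T$, then $f^T_n$ is Schur positive unless $n$ is even,
$n\in T$ and $n/2\notin T$. In that case its only negative coefficient is
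that of $s_{(1^n)}$, which equals $-1$.
\item The series $F^T$ is Schur positive if and only if $T$ contains $1$
and is closed under halving.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is the combination of Propositions~\ref{prop:small} and
\ref{prop:large}. It gives (2) when $1\in T$. If the least element $m$ of
$T$ is greater than $1$, then $f_m^T=p_m$, in which $s_{(m-1,1)}$ has
coefficient $-1$.
\end{proof}

\begin{crl}\label{crl:P}
If $T$ contains $1$ and is closed under halving, then $P_T$ is Schur
positive. If $T$ is a set of odd integers containing $1$, then every
Schur function occurs in $P_T$ with positive coefficient.
\end{crl}

\begin{proof}
The first statement follows from (\ref{eq:exp}). In the situation of the
second, $F^T=s_{(1)}+s_{(1,1)}+F'$ with $F'$ Schur positive. We have
$H[s_{(1)}+s_{(1,1)}]=\sum_\lambda s_\lambda$ by \cite[I.5, Ex.~4]{Ma}.
Hence $P_T$ is the product of $\sum_\lambda s_\lambda$ and the series
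$H[F']$, which is Schur positive and has constant term $1$.
\end{proof}

\section{Stanley's conjecture and wreath products}

\subsection{Congruence classes}

For $k\ge1$, let $T(k)=\{1,k+1,2k+1,\dots\}$.

\begin{thm}\label{thm:stanley}
The series $P_{T(k)}$ is Schur positive if and only if $k=1$ or $k$ is
even. More precisely:
\begin{enumerate}
\item For even $k$, all of its Schur coefficients are positive.
\item For odd $k\ge3$, the coefficient of $s_{(1^{3k+3})}$ is $-1$.
\item For odd $k\ge5$, the coefficient of $s_{(1^n)}$ is negative for
infinitely many $n$.
\end{enumerate}
\end{thm}

\begin{proof}
The set $T(1)$ is closed under halving, and for even $k$ all elements of
$T(k)$ are odd. So the case $k=1$ and part (1) follow from
Corollary~\ref{crl:P}.

Now let $k\ge3$ be odd. A cycle of length $1+jk$ has sign $(-1)^j$. A
partition of $n$ with parts in $T(k)$ is determined by the partition
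$\nu$ formed by the nonzero values of $j$. The only condition on $\nu$ is
$k|\nu|+\ell(\nu)\le n$, where $\ell(\nu)$ is the number of parts, and
the sign is $(-1)^{|\nu|}$. For $n=3k+3$ the condition says exactly that
$|\nu|\le3$. The coefficient of $s_{(1^n)}$ is therefore $1-1+2-3=-1$.
This proves (2); for $k=3$ it is Hou's computation.

For (3), let $\sigma(u)$ be the generating function of the coefficients
of $s_{(1^n)}$. For $|u|<1$,
$$\sigma(u)=\prod_{j\ge0}\frac1{1-u(-u^k)^j}
=\exp\sum_{m\ge1}\frac{u^m}{m\,(1-(-u^k)^m)}.$$
If $|u|=r$, then the $m$th term of the sum, multiplied by $1-r^k$, has
absolute value at most
$$\frac{r^m(1-r^k)}{m(1-r^{km})}\le\frac{k\,r^m(1-r)}{m(1-r^m)}
\le\frac k{m^2}.$$
Dominated convergence gives, as $r$ increases to $1$,
\begin{align*}
(1-r^k)\log\sigma(r)&\longrightarrow
\sum_{m\text{ even}}\frac1{m^2}=\frac{\pi^2}{24},\\
(1-r^k)\log|\sigma(re^{\pi i/k})|&\longrightarrow
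\sum_{m\ge1}\frac{\cos(m\pi/k)}{m^2}
=\pi^2\Bigl(\frac16-\frac1{2k}+\frac1{4k^2}\Bigr).
\end{align*}
For $k\ge5$ the second limit exceeds $\pi^2/15$. Thus $\sigma(r)$ and
$|\sigma(re^{\pi i/k})|/\sigma(r)$ both tend to infinity. If only
finitely many coefficients of $\sigma$ were negative, then
$|\sigma(re^{\pi i/k})|-\sigma(r)$ would be bounded above, a
contradiction.
\end{proof}

\subsection{Wreath products}

Let $G$ be a finite group. Call a set $\ck$ of conjugacy classes of $G$
\emph{admissible} if the space of complex functions on $\ck$ has a basis
in which multiplication by each character of $G$ is given by a matrix of
nonnegative integers. The set of all classes is admissible, with basis
$\Irr(G)$. So is the set of $p$-regular classes, with the irreducible
Brauer characters as basis. If $\pi$ is a set of primes and $G$ is
$\pi$-separable, the set of classes of $\pi$-elements is admissible too.
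Indeed, the irreducible $\pi$-partial characters of I. M. Isaacs
\cite{Is} are restrictions of characters, they form a basis, and the
restriction of any character is a sum of them.

A class of $G\wr S_n$ is described by the length of each cycle together
with the class in $G$ of its cycle product.

\begin{prop}\label{prop:wreath}
Let $\ck$ be admissible, and let $T$ contain $1$ and be closed under
halving. Then every irreducible character of $G\wr S_n$ has nonnegative
sum over the classes whose cycle lengths lie in $T$ and whose cycle
products lie in $\ck$.
\end{prop}

\begin{proof}
We use the characteristic map of \cite[I, App.~B]{Ma}. There is an
alphabet $X_\gamma$ for each $\gamma\in\Irr(G)$, and the irreducible
characters of the groups $G\wr S_n$ correspond to the products
$\prod_\gamma s_{\lambda(\gamma)}[X_\gamma]$. Consider the class function
equal to the centralizer order on the chosen classes and to zero
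elsewhere. Its inner products with the irreducible characters are the
sums in question. Its characteristic, summed over $n$, is
$$Q=\prod_{d\in T}\prod_{K\in\ck}\bigl(1-p_d(K)\bigr)^{-1},\qquad
p_d(K)=\sum_\gamma\overline{\gamma(K)}\,p_d[X_\gamma].$$

Let $N_\gamma$ be the matrix of multiplication by $\overline\gamma$ in
the basis given by admissibility, and put
$X_{ij}=\sum_\gamma(N_\gamma)_{ij}X_\gamma$. The matrix
$A_d=(p_d[X_{ij}])$ has eigenvalues $p_d(K)$ for $K\in\ck$, so
$Q=\prod_{d\in T}\det(1-A_d)^{-1}$.

For a cyclic word $c=(i_1,\dots,i_r)$ in the indices, set
$X_c=X_{i_1i_2}\cdots X_{i_ri_1}$. Expanding
$\sum_r\operatorname{tr}(A_d^r)/r$ over closed walks gives the usual
Euler product
$$\det(1-A_d)^{-1}=\prod_c\bigl(1-p_d[X_c]\bigr)^{-1},$$
where $c$ runs over the aperiodic cyclic words. Therefore
$$Q=\prod_c P_T[X_c].$$
Each $X_c$ is the character of a polynomial representation of a product
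of general linear groups. By Corollary~\ref{crl:P}, so is each
homogeneous part of $P_T[X_c]$, and hence of $Q$.
\end{proof}

\begin{rem}
G. Robinson has asked whether the class function equal to the centralizer
order on $\pi$-elements, and to zero elsewhere, is a character of every
finite group (see \cite{Sc}). Take for $T$ the set of integers whose
prime divisors lie in $\pi$, a case of Corollary~\ref{crl:P} due to
Sundaram \cite{Su2}. Proposition~\ref{prop:wreath} then gives a positive
answer for $G\wr S_n$ whenever $G$ is $\pi$-separable.
\end{rem}

\end{document}
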